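# Witten deformation and the polynomial cohomology of a remote fiber

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Farber and Shustin asserts that, on a manifold $M$ with a cylindrical end, the Witten differential $d_h$ on polynomially growing forms computes the cohomology of the pair $(M,F)$, where $F$ is a remote negative fiber of $h$. We show that this is false in the stated generality. Under the same hypotheses it becomes true if the cohomology of the pair is also computed with polynomially growing forms, and we give a short, self-contained proof. We then determine when the natural map to ordinary cohomology is an isomorphism. This is the case for every real polynomial on $\mathbb R^n$.

## §0. Introduction

Witten [W] approached Morse theory through the operator $d_h=e^{-h}de^h=d+dh\wedge\cdot$. On the full de Rham complex it is conjugate to $d$. On forms subject to a growth condition it need not be, and its cohomology then reflects the behaviour of $h$ at infinity.

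For a complex polynomial $h$ and algebraic forms on $\mathbb C^n$, Dimca and Saito [DS] identified this cohomology with the reduced cohomology of a generic fiber, shifted by one. A. and M. Braverman [BB] proved a real counterpart for tempered currents and homogeneous $h$, and conjectured it for all real polynomials. An $L^2$ counterpart is due to Dai and Yan [DY].

Farber and Shustin considered the complex $\mathcal P\Omega(M)$ of polynomially growing forms on a manifold with a cylindrical end. Their main theorem [FS, Theorem 1] states that if $h$ admits a vector field called a *development*, then
$$H^i(\mathcal P\Omega(M),d_h)\simeq H^i(M,F;\mathbb R),\qquad F=h^{-1}(-c),\quad c\gg0.\tag{0-1}$$
All our references to [FS] are to the arXiv text.

Our purpose is to give a simpler proof of this theorem, as far as it is true. **It cannot be proved as stated:** Theorem 3 below is a counterexample on $S^1\times\mathbb R$, in which the right side of (0-1) is zero and the left side is not. We prove the following instead.

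- Under exactly the hypotheses of [FS], formula (0-1) holds with the right side computed by polynomially growing forms (Theorem 1).
- The natural map in (0-1) is an isomorphism if and only if such forms compute the cohomology of $F$ (Theorem 2).
- Formula (0-1) holds unchanged for fiberwise nondegenerate quadratic forms on vector bundles, and for all real polynomials (Theorem 4).

The proof of Theorem 1 occupies §§2–3 and uses only calculus and Gronwall's inequality. We retract both complexes, by explicit operators, onto the polynomially growing forms that vanish where $h\le -c$. This replaces the mapping cone of [BB] and [FS] and their separate arguments for injectivity and surjectivity. Two further steps of [FS] disappear. A direct estimate for a change of coordinates replaces the comparison of algebras of vector fields, and keeping the weight $e^h$ in the estimates removes the induction in [FS, Lemma 2.9].

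Several ingredients are borrowed. Integration along rays and cutting off by a function of $h$ occur in [BB] and [FS], and the underlying homotopy formula is classical [BT]. The Gronwall argument in Lemma 2.1 and the two integral bounds in Lemma 3.3 adapt [FS, Lemmas 2.4, 2.6 and 2.9]. The device of Lemma 4.1 is taken from [BB]. Related de Rham theorems on Nash manifolds are proved in [AG].

## §1. Statement of the main results

**1.1. Polynomial forms.** Let $X$ be a Riemannian manifold with a continuous weight function $\rho\ge1$. A smooth form $\omega$ is called *polynomial* if for every $k$ there are $C,N\ge0$ with $|\nabla^k\omega|\le C\rho^N$. These forms constitute a complex $\mathcal P\Omega(X)$. A smooth map $f:X\to X'$ is *polynomial* if $\rho'\circ f$ and every $|\nabla^kdf|$ satisfy such bounds. By the chain rule, $f^*$ then preserves polynomial forms.

Let $M=M_0\cup\mathcal T$, where $M_0$ is compact with boundary $\Gamma$ and $\mathcal T=\Gamma\times[1,\infty)$ has coordinates $(x,t)$. We use a metric that is a product on $\mathcal T$, and the weight $t$, extended by $1$ on $M_0$. A form is then polynomial exactly when, in a finite system of product charts, each partial derivative of its coefficients is bounded by a power of $t$. This is the definition in [FS, 1.3]. A vector field is *constant* if it commutes with $\partial_t$ outside a compact set.

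**1.2. Developments.** Let $h\in\mathcal P\Omega^0(M)$. Following [FS, 1.6], a *development* for $h$ is a vector field $Y$ such that, for some $a>0$:

- (i) $Y$ and all its covariant derivatives are bounded;
- (ii) $|[Z,Y]|=O(1/t)$ for every constant field $Z$;
- (iii) $Y(t)=1$ outside a compact set;
- (iv) $Y(h/t)\le0$ at the points of $\mathcal T$ where $h<-a$;
- (v) $Y(h)\ge0$ at the points of $\mathcal T$ where $h>a$.

For large $c$, condition (iv) makes $F=h^{-1}(-c)$ a smooth hypersurface. Let $\Omega(M,F)$ consist of the smooth forms whose pull-back to $F$ is zero. By de Rham's theorem this complex computes $H^*(M,F;\mathbb R)$. Put
$$\mathcal P\Omega(M,F)=\mathcal P\Omega(M)\cap\Omega(M,F),$$
and let $\mathcal P\Omega(F)$ consist of the pull-backs to $F$ of polynomial forms on $M$.

**Theorem 1.** *Let $M$ have a cylindrical end and let $h\in\mathcal P\Omega^0(M)$ admit a development. For all sufficiently large $c$, the complexes $(\mathcal P\Omega(M),d_h)$ and $(\mathcal P\Omega(M,F),d)$ are chain homotopy equivalent. In particular,*
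$$H^i(\mathcal P\Omega(M),d_h)\simeq H^i(\mathcal P\Omega(M,F),d).\tag{1-1}$$

Forgetting the growth condition on the right of (1-1) gives a map
$$\alpha:H^*(\mathcal P\Omega(M),d_h)\to H^*(M,F;\mathbb R).$$
It is the comparison map of [FS]; see 3.5.

**Theorem 2.** *Under the same hypotheses, $\alpha$ is an isomorphism if and only if the inclusion $\mathcal P\Omega(F)\subset\Omega(F)$ induces an isomorphism in cohomology.*

This condition is automatic when $F$ is compact, for instance when $h$ is bounded below.

**1.3. A counterexample.** Let $S^1=\mathbb R/2\pi\mathbb Z$. Choose a smooth function $g\ge0$ on $S^1$, vanishing only at $0$, with
$$g(\theta)=e^{-2/\theta}\sin^2(1/\theta)+e^{-2/\theta^2}\qquad(0<\theta\le1).$$
This is possible because the right side is flat at $0$. Let $M=S^1\times\mathbb R$ have coordinates $(\theta,\tau)$, with $t=|\tau|$ for $|\tau|\ge1$.

**Theorem 3.** *The function $h=-\tau g(\theta)$ has polynomial growth and admits a development. For every $c>0$ we have $H^2(M,F;\mathbb R)=0$, whereas $H^2(\mathcal P\Omega(M),d_h)\ne0$.*

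*Proof.* Polynomial growth is clear. Since $h/t$ is constant along each ray, $\partial_t$ is a development. The fiber $F=\{\tau=c/g(\theta)\}$ is diffeomorphic to a line. Thus $H^1(F)=H^2(M)=0$, and so $H^2(M,F)=0$.

The polynomial form $d\tau\wedge d\theta$ is $d_h$-closed, having top degree. Suppose it equals $d_h(P\,d\theta+Q\,d\tau)$ with $|P|,|Q|\le C(1+|\tau|)^N$. Then
$$e^{-\tau g}=\partial_\tau(e^{-\tau g}P)-\partial_\theta(e^{-\tau g}Q).$$
Integrating over $\tau\ge0$ and $x\le\theta\le1$, where $0<x<1$, gives
$$\int_x^1\frac{d\theta}{g(\theta)}
=-\int_x^1P(\theta,0)\,d\theta+\int_0^\infty\!\big(e^{-\tau g(x)}Q(x,\tau)-e^{-\tau g(1)}Q(1,\tau)\big)d\tau
\le\frac{C'}{g(x)^{N+1}},\tag{1-2}$$
with $C'$ independent of $x$. Take $x=1/(\pi n+\pi/2)$. Then $g(x)\ge e^{-(2n+1)\pi}$, so the right side is at most $C'e^{(2n+1)(N+1)\pi}$.

At $y=1/(\pi n)$ we have $g(y)=\varepsilon^2$, where $\varepsilon=e^{-\pi^2n^2}$. The function $\sqrt g$ is the length of the vector $(e^{-1/\theta}\sin(1/\theta),\,e^{-1/\theta^2})$, so it has a Lipschitz constant $L$ on $(0,1]$. Hence $g\le(1+L)^2\varepsilon^2$ on $[y,y+\varepsilon]\subset[x,1]$. The left side of (1-2) is therefore at least $(1+L)^{-2}e^{\pi^2n^2}$, a contradiction for large $n$. ∎

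The example also contradicts [FS, Theorem 2]. The error in [FS] occurs at formulas (3-12) and (3-16) there. A correction term built from an integral $\int_1^t$ is taken to vanish on the region of remote negative fibers because its integrand does. But each ray starts outside that region, so the integral need not vanish.

**1.4. Cases in which (0-1) holds.** Recall that *Nash* means smooth and semialgebraic.

**Theorem 4.** *Formula (0-1) holds for all sufficiently large $c$ in each of the following cases.*

*A. $M$ has a cylindrical end on which $h=t^kg(x)$, where $k\ge1$ and $0$ is a regular value of $g:\Gamma\to\mathbb R$.*

*B. $M\subset\mathbb R^n$ is a Nash submanifold, closed as a subset, with the induced metric and the weight $1+|y|$, and $h$ is a Nash function. In particular, one may take $M=\mathbb R^n$ and any real polynomial $h$.*

Case A covers [FS, Theorem 3], since a nondegenerate quadratic form has $0$ as a regular value on the unit sphere. It also covers [FS, Theorem 2] when $0$ is a regular value of $g$. On $\mathbb R^n$, the forms in case B are those of [FS, 1.7], so case B contains [FS, Theorem 4] without its restrictions on $h$. This is the analogue for smooth forms of the conjecture in [BB]; we make no claim about currents.

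## §2. Coordinates adapted to a development

After enlarging $M_0$ and rescaling $t$ and $Y$ by constants, we may assume that $Y(t)=1$ on all of $\mathcal T$. We increase $a$ so that $|h|<a$ on $M_0$, and fix any $c>a$.

**2.1. Lemma.** *There is a diffeomorphism $\Psi$ of $\mathcal T$ that preserves $t$ and carries $\partial_t$ to $Y$, such that $\Psi$ and $\Psi^{-1}$ are polynomial.*

*Proof.* For $f\in C^\infty(\Gamma)$ and a vector field $Z$ on $\Gamma$, condition (ii) gives, in turn,
$$Y(f)\,\partial_t=f[\partial_t,Y]-[f\partial_t,Y]=O(1/t),\qquad Z(Yf)=[Z,Y]f+Y(Zf)=O(1/t).$$
Embed $\Gamma$ in $\mathbb R^m$ and write $Y=\partial_t+V$, with $V(x,t)\in T_x\Gamma\subset\mathbb R^m$. Extend $V$ to a tubular neighborhood of $\Gamma$, constant on the normal fibers. Taking the coordinate functions for $f$, we obtain $|D_xV|\le\kappa/t$ on $\mathcal T$ for some $\kappa$. By (i), all derivatives of $V$ are bounded on $\mathcal T$.

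Let $\psi(x,u,s)$ solve $\partial_s\psi=V(\psi,s)$ with $\psi(x,u,u)=x$. For $x\in\Gamma$ it stays in $\Gamma$ and exists for all $u,s\ge1$. An $x$-derivative $J$ of $\psi$ of order $k\ge1$ satisfies
$$\partial_sJ=D_xV(\psi,s)\,J+B,\qquad |J|\le1\ \text{ at }s=u,$$
where $B$ is a polynomial, with bounded coefficients, in the $x$-derivatives of $\psi$ of orders $1,\dots,k-1$. For $u,s\in[1,t]$, Gronwall's inequality gives
$$|J|\le t^\kappa\,(1+t\sup|B|).$$
By induction on $k$, each $x$-derivative of $\psi$ is $O(t^N)$ for some $N$, uniformly in $u,s\in[1,t]$. The identities $\partial_s\psi=V(\psi,s)$ and $\partial_u\psi=-D_x\psi\cdot V(x,u)$ extend this to all mixed derivatives.

Now put $\Psi(x,t)=(\psi(x,1,t),t)$. Its inverse is $(x,t)\mapsto(\psi(x,t,1),t)$. ∎

Polynomial growth can thus be checked in the coordinates given by $\Psi$. From now on we use these coordinates, so that $Y=\partial_t$. Put
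$$E_+=\{h>a\},\qquad E_-=\{h<-a\},\qquad U=\{h\le-c\},$$
and let $\Gamma_-\subset\Gamma$ be the projection of $E_-$.

**2.2. Lemma.**

*(a) If $(x,t)\in E_+$ and $1\le s\le t$, then $h(x,s)\le h(x,t)$.*

*(b) If $(x,t)\in E_-$ and $s\ge t$, then $h(x,s)\le\frac st\,h(x,t)\le h(x,t)-a\left(\frac st-1\right)$.*

*(c) The fiber $F$ is the graph of a smooth function $T$ on $\Gamma_-$, and $U=\{t\ge T(x)\}$. Each derivative of $T$ is bounded by a constant times a power of $T$, and $T(x)\le ct/a$ on $E_-$. Consequently $r(x,t)=(x,T(x))$ is a polynomial map $E_-\to\mathcal T$.*

*Proof.* By (v), once a ray enters $E_+$ it stays there and $h$ does not decrease along it. This gives (a). By (iv), once a ray enters $E_-$ it stays there and $h/t$ does not increase along it. This gives (b).

On $E_-$ we have $\partial_th\le h/t<0$. So each ray over $\Gamma_-$ crosses $F$ exactly once, transversally, and $T$ is smooth. Taking $s=ct/a$ in (b) gives $T(x)\le ct/a$. Finally,
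$$dT=-\frac{d_\Gamma h}{\partial_th}(x,T(x)),\qquad |\partial_th(x,T(x))|\ge c/T(x),$$
and repeated differentiation gives the bounds on the derivatives of $T$. ∎

## §3. Proof of Theorem 1

**3.1. A common subcomplex.** Multiplication by $e^h$ identifies $(\mathcal P\Omega(M),d_h)$ with $(\mathcal W,d)$, where $\mathcal W=e^h\mathcal P\Omega(M)$. By the Leibniz rule, $\omega\in\mathcal W$ if and only if for every $k$ there are $C,N\geq0$ with
$$|\nabla^k\omega|\le Ct^Ne^h.\tag{3-1}$$
Let $\mathcal A$ be the complex of polynomial forms that vanish at every point of $U$. Since $e^h\ge e^{-c}$ outside $U$, we have
$$\mathcal W\supset\mathcal A\subset\mathcal P\Omega(M,F).$$

We show that both inclusions are chain homotopy equivalences. For each larger complex $\mathcal C$, it suffices to find an operator $S:\mathcal C\to\mathcal C$ of degree $-1$ such that
$$S\mathcal A\subset\mathcal A,\qquad R\,\mathcal C\subset\mathcal A,\quad\text{where }R=1-dS-Sd.\tag{3-2}$$
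Indeed, $R$ is then a homotopy inverse to the inclusion.

Fix a smooth function $\chi$ on $\mathbb R$ that is $0$ near $[-a,a]$ and $1$ near $\{|u|\ge c\}$. The function $\chi(h)$ has polynomial growth.

**3.2. Integration along rays.** On $\mathcal T$ write $\omega=\omega_\perp+dt\wedge\omega_\parallel$, where $\omega_\perp$ and $\omega_\parallel$ are forms on $\Gamma$ depending on $t$. Define
$$K_1\omega=\int_1^t\omega_\parallel(x,s)\,ds,\qquad K_\infty\omega=-\int_t^\infty\omega_\parallel(x,s)\,ds.$$
Clearly $K_1$ preserves polynomial forms. Let $p(x,t)=(x,1)$. From $(d\omega)_\parallel=\partial_t\omega_\perp-d_\Gamma\omega_\parallel$ we get
$$dK_1+K_1d=1-p^*,\qquad dK_\infty+K_\infty d=1.\tag{3-3}$$
The second identity holds for $\omega\in\mathcal W$ on $E_-$. There (3-1) and Lemma 2.2(b) show that $\omega$ and its derivatives decay exponentially along rays, locally uniformly in $x$.

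**3.3. Lemma.** *The inclusion $\mathcal A\subset\mathcal W$ is a chain homotopy equivalence.*

*Proof.* Put $S\omega=\chi(h)K_1\omega$ on $E_+$, $S\omega=\chi(h)K_\infty\omega$ on $E_-$, and $S\omega=0$ elsewhere.

Let $\omega\in\mathcal W$. Derivatives along $\Gamma$ pass under the integral sign. So (3-1) and Lemma 2.2(a),(b) give
$$|\nabla_\Gamma^kK_1\omega|\le C\int_1^ts^Ne^{h(x,s)}\,ds\le Ct^{N+1}e^{h(x,t)}\qquad\text{on }E_+,$$
$$|\nabla_\Gamma^kK_\infty\omega|\le Ce^{h(x,t)}\int_t^\infty s^Ne^{-a(s/t-1)}\,ds=C't^{N+1}e^{h(x,t)}\qquad\text{on }E_-.$$
A derivative in $t$ turns either integral back into $\omega_\parallel$. Thus $S\omega$ satisfies (3-1), and both $S$ and $R$ preserve $\mathcal W$.

By (3-3), $R\omega=0$ on $U$ and $R\omega=p^*\omega$ on $\{h\ge c\}$. The form $p^*\omega$ is polynomial because $h$ is bounded on $\Gamma\times\{1\}$. On $\{h\le c\}$, every form in $\mathcal W$ is polynomial. Hence $R\omega\in\mathcal A$.

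Now let $\omega\in\mathcal A$. A ray starting in $U$ stays in $U$, so $S\omega$ vanishes on $U$. The form $S\omega$ is polynomial on $\{h\le c\}$ because it lies in $\mathcal W$, and on $E_+$ because $K_1$ preserves polynomial forms. This proves (3-2). ∎

**3.4. Lemma.** *The inclusion $\mathcal A\subset\mathcal P\Omega(M,F)$ is a chain homotopy equivalence.*

*Proof.* On $E_-$ put
$$K_F\omega=(1-r^*)K_1\omega=\int_{T(x)}^t\omega_\parallel(x,s)\,ds.$$
Since $p\circ r=p$, formula (3-3) gives $dK_F+K_Fd=1-r^*$. Let $S\omega=\chi(h)K_F\omega$ on $E_-$, and $S\omega=0$ elsewhere.

If $\omega$ is polynomial, then so is $S\omega$, by Lemma 2.2(c), and $S\omega$ vanishes at the points of $F$. Thus $S$ preserves $\mathcal P\Omega(M,F)$. For $\omega$ in this complex, $R\omega=r^*\omega=0$ on $U$, because $r$ takes values in $F$. Finally, if $(x,t)\in U$, the segment from $(x,T(x))$ to $(x,t)$ lies in $U$, so $S\mathcal A\subset\mathcal A$. This proves (3-2). ∎

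Lemmas 3.3 and 3.4 together prove Theorem 1. ∎

**3.5. Remark.** By Lemma 3.3, every $d_h$-cohomology class has a representative $e^{-h}\omega$ with $\omega\in\mathcal A$ closed, and $\alpha$ sends it to the class of $\omega$. The map defined in [FS, (3-5)] does the same, so the two maps agree.

## §4. Proof of Theorems 2 and 4

Call a weighted manifold $X$ *tame* if there is a polynomial map $f:X\times[0,1]\to X$ such that $f_0=\mathrm{id}$ and $f_1(X)$ is relatively compact in $X$.

**4.1. Lemma.** *If $X$ is tame, then $\mathcal P\Omega(X)\subset\Omega(X)$ is a chain homotopy equivalence. A manifold with a cylindrical end is tame.*

*Proof.* The map $f_1^*$ takes all smooth forms to polynomial ones. The operator $\omega\mapsto\int_0^1\iota_{\partial_s}f^*\omega\,ds$ preserves both complexes and is a homotopy between $f_1^*$ and the identity.

For a cylindrical end, choose a smooth function $\lambda\ge1$ on $[1,\infty)$ that equals $t$ for $t\le2$ and is constant for $t\ge3$. Take $f_s(x,t)=(x,(1-s)t+s\lambda(t))$, extended by the identity on $M_0$. ∎

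**4.2. Proof of Theorem 2.** Inclusion maps the exact sequence
$$0\to\mathcal P\Omega(M,F)\to\mathcal P\Omega(M)\to\mathcal P\Omega(F)\to0,$$
with differential $d$, to the corresponding exact sequence of smooth forms. The middle map induces an isomorphism in cohomology, by Lemma 4.1. By the five lemma, the left map does so if and only if the right map does. ∎

**4.3. Forms on the fiber.** Identify $F$ with $\Gamma_-$, and give $\Gamma_-$ the metric of $\Gamma$ and the weight $T$. By Lemma 2.2(c), the map $x\mapsto(x,T(x))$ and the projection $\pi:E_-\to\Gamma_-$ are polynomial. Hence polynomial forms on $M$ restrict to polynomial forms on $\Gamma_-$. Conversely, any $\beta\in\mathcal P\Omega(\Gamma_-)$ is the restriction of $\chi(h)\pi^*\beta$, extended by zero outside $E_-$.

Thus $\mathcal P\Omega(F)=\mathcal P\Omega(\Gamma_-)$. By Theorem 2 and Lemma 4.1, *formula (0-1) holds whenever $\Gamma_-$ is tame.*

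**4.4. Theorem 4, case A.** The field $\partial_t$ is a development, $\Gamma_-=\{g<0\}$, and $T=(c/|g|)^{1/k}$. Let $f_s$, $0\le s\le1$, be the flow of $-\operatorname{grad}g$ on the compact manifold $\Gamma$. It maps $\Gamma_-$ into itself, has bounded derivatives, and satisfies $T\circ f_s\le T$. Since $0$ is a regular value, $f_1$ maps the compact set $\{g\le0\}$ into $\Gamma_-$. So $\Gamma_-$ is tame. ∎

**4.5. Theorem 4, case B.** Here, and only here, we use two results from real algebraic geometry.

- **Nash triviality** [CS, Theorem A]. If $\varphi$ is a Nash function on a Nash submanifold $X\subset\mathbb R^n$, then for some $b_0$ there are a Nash manifold $L$ and a Nash diffeomorphism $L\times(b_0,\infty)\to\{\varphi>b_0\}$ under which $\varphi$ becomes the second projection. This is the cited theorem applied to the family of fibers above the finitely many critical values of $\varphi$.
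- **Polynomial bounds** [BCR, Proposition 2.6.2]. A continuous semialgebraic function on a closed semialgebraic subset of $\mathbb R^n$ is bounded by $C(1+|y|)^N$ for some $C,N$.

Apply the second result to the norms of covariant derivatives. It shows that a Nash map is polynomial on any semialgebraic subset of its domain that is closed in the ambient Euclidean space. In particular, $h$ has polynomial growth.

First, every Nash submanifold $X$ that is closed in $\mathbb R^n$ is tame. Indeed, Nash triviality for the proper function $|y|^2$ gives $X$ a cylindrical end, by an identification that is polynomial in both directions. Lemma 4.1 then applies.

Next apply Nash triviality to $h$ and to $-h$. For large $b$ we obtain an identification
$$\mathcal T=\{|h|\ge b\}\simeq\Gamma\times[1,\infty),\qquad\Gamma=\{|h|=b\},\qquad h=\pm bt.$$
It is polynomial in both directions when $\Gamma\times[1,\infty)$ has the product metric and the weight $t(1+|x|)$. Take $c>a>b$. The conclusions of Lemma 2.2 hold trivially, with $\Gamma_-=h^{-1}(-b)$ and $T=c/b$.

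Now $\Gamma$ and $M_0=\{|h|\le b\}$ may be noncompact, but §3 uses only that $h$ is bounded on $M_0$. All its integrals are taken along rays, on which $1+|x|$ is constant. Its estimates therefore hold with $t(1+|x|)$ in place of the weight $t$, and the conclusion of Theorem 1 follows.

In the same way, 4.3 identifies $\mathcal P\Omega(F)$ with the polynomial forms on $\Gamma_-$ for the weight $1+|x|$. Both $M$ and $\Gamma_-$ are Nash submanifolds closed in $\mathbb R^n$, hence tame. The argument of 4.2 now gives (0-1). ∎
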